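\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{A short construction of robust degenerate unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Barrientos and
Raibekas on open sets of families of diffeomorphisms which, at every
parameter, unfold degenerately a homoclinic tangency of codimension $c$ or a
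heterodimensional cycle of co-index $c$. Both follow from one rounding
argument for perturbations of affine maps. For tangencies, the construction
works in dimension $m>2c$ instead of $m>c^2+c$.
\end{abstract}

\maketitle

\section{Introduction}

Newhouse discovered that homoclinic tangencies can be present throughout an
open set of diffeomorphisms, and that generic maps in such a set can have
infinitely many sinks~\cite{New70,New79}. In dimension at least three, robust
cycles and tangencies can be produced with the blenders of Bonatti and
D\'iaz~\cite{BD96,BD12}. By constructing blenders for the action on tangent
planes, Barrientos and Raibekas~\cite{BR17} obtained robust tangencies of
large codimension. Asaoka~\cite{Asa22} later reached the largest possible
codimension.

For families of maps, Berger~\cite{Ber16} found open sets in which, at every
parameter, some tangency unfolds with vanishing derivatives up to a given
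order. His mechanism, the parablender, is a blender for the action on jets
with respect to the parameter~\cite{BCP16}. In~\cite{BR19}, Barrientos and
Raibekas extended this phenomenon to tangencies of any codimension and to
cycles of any co-index; see~\cite{BR21} for an application. Mints and
Turaev~\cite{MT26} have recently shown that degenerate unfoldings are dense
among the families that meet a Newhouse domain, which is a different question
from their robustness.

The purpose of this note is to give a simpler proof of the three main theorems
of~\cite{BR19}. We keep the known scheme: a covering property, lifts to jets
and to tangent planes, and a folded stable manifold. The simplification comes
from the choice of the example. Its lifts are all affine maps of the same
diagonal form, so one elementary lemma handles them, and its fold is a
quadratic graph whose tangency equations are solved by inspection.

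\subsection{Heterodimensional cycles and homoclinic tangencies}
Let $\mathcal M$ be a manifold of dimension $m$. An intersection of two
submanifolds at a point has \emph{codimension} $c$ if the sum of their tangent
spaces has dimension $m-c$. It is \emph{quasi-transverse} if this sum is
direct. A \emph{homoclinic tangency of codimension $c>0$} of a transitive
hyperbolic set $\Lambda$ is an intersection of codimension $c$ between
$W^u(P)$ and $W^s(Q)$, with $P,Q\in\Lambda$. Two transitive hyperbolic sets
form a \emph{heterodimensional cycle of co-index $c>0$} if their stable
dimensions differ by $c$ and the unstable set of each meets the stable set of
the other. Such a configuration is \emph{$C^r$-robust} if the continuations of
the hyperbolic sets have one of the same kind for every $C^r$-close
diffeomorphism.

\subsection{Robust tangencies of large codimension}
We say that a tangency of $\Lambda$ at $p$ lies in a \emph{weak partially
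hyperbolic set} if two conditions hold. First, $\Lambda$ and $p$ lie in a
compact invariant set with a dominated splitting $E^s\oplus E^c$, where
$E^s\neq0$ is uniformly contracted. Second, over the orbit of $p$, no non-zero
invariant subbundle of $T\mathcal M$ is uniformly expanded, and no non-zero
invariant subbundle of $E^c$ is uniformly contracted. In particular, $p$
belongs to no strong partially hyperbolic set.

\begin{mainthm}\label{thmA}
Let $c\ge1$ and $m>2c$. Then $\mathcal M$ has a smooth diffeomorphism with a
$C^2$-robust homoclinic tangency of codimension $c$ lying in a weak partially
hyperbolic set.
\end{mainthm}

This is \cite[Theorem~A]{BR19} when $m>c^2+c$. Robust tangencies in the smaller
dimensions are known from~\cite{BR17,Asa22}. Here Theorem~\ref{thmA} is a
by-product of the parametric construction.

\subsection{Degenerate unfoldings}
Let $\I=[-1,1]$ and $k\geq1$, and let $(g_a)_{a\in\I^k}$ be a family of
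diffeomorphisms. Let $P_a,Q_a$ be continuations of points of hyperbolic sets.
An intersection of $W^u(P_{a_0})$ and $W^s(Q_{a_0})$ \emph{unfolds
$C^d$-degenerately} if there are points $p_a\in W^u_{loc}(P_a)$ and
$p'_a\in W^s(Q_a)$, of class $C^d$ in $a\in\I^k$ and equal to the intersection
point at $a_0$, such that
\[
 \operatorname{dist}(p_a,p'_a)=o(|a-a_0|^d).
\]
For a cycle, this is required of a quasi-transverse intersection of
codimension $c$. For a homoclinic tangency of codimension $c$, one also
requires $C^d$-families of $c$-planes $E_a\subset T_{p_a}W^u(P_a)$ and
$E'_a\subset T_{p'_a}W^s(Q_a)$ with
$\operatorname{dist}(E_a,E'_a)=o(|a-a_0|^d)$.

\subsection{Open sets of families with degenerate unfoldings}
The main result is the following. The $C^{d,r}$-topology is recalled
in~\S\ref{sec:topology}.

\begin{mainthm}\label{thmB}
Let $c,k\ge1$, $m>2c$ and $0<d<r-1$. There are a smooth $k$-parameter family
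$f$ of diffeomorphisms of $\mathcal M$, a horseshoe of $f$, and a
$C^{d,r}$-neighborhood $\mathscr U$ of $f$ with the following property. For
every $g\in\mathscr U$ and every $a_0\in\I^k$, the continuation of the
horseshoe has at $a_0$ a homoclinic tangency of codimension $c$ which unfolds
$C^d$-degenerately.
\end{mainthm}

Since $2c\le c^2+c$, this contains \cite[Theorem~B]{BR19}. We know of no
earlier proof for $2c<m\le c^2+c$. Any homoclinic tangency of codimension $c$
needs $m\ge2c$, so only the case $m=2c$ is left out. The next statement is
\cite[Theorem~C]{BR19}.

\begin{mainthm}\label{thmC}
Let $c,k\ge1$, $m>c+1$ and $0<d<r$. There are a smooth $k$-parameter family
$f$ of diffeomorphisms of $\mathcal M$, a horseshoe and a saddle of $f$, and a
$C^{d,r}$-neighborhood $\mathscr U$ of $f$ with the following property. For
every $g\in\mathscr U$ and every $a_0\in\I^k$, their continuations form at
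$a_0$ a heterodimensional cycle of co-index $c$ which unfolds
$C^d$-degenerately.
\end{mainthm}

Let us compare the proofs. In~\cite{BR19}, a covering criterion is imported
from~\cite{BKR14,BR17} and verified in four spaces: the manifold, its
Grassmannian bundle, and the jet spaces of both. The $c^2$ conditions for a
tangency are carried by $c^2$ central coordinates of the manifold. This leads
to a $c^2\times c^2$ linear system and to distortion estimates for its
solution. We make three changes.
\begin{itemize}
\item We give $c-1$ unstable directions a weak expansion, so that the slopes
along them carry $c(c-1)$ of the conditions. The fold can then be
$(t,w)\mapsto(t^2/2,tw)$, and there is no linear system to study.
\item We describe a tangent plane by its slope and intercept. In these
coordinates the action on planes has the same form as the action on points in
the example for cycles.
\item We identify jets with polynomials on $\I^k$, with the supremum norm. The
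action on jets then has this form again, with the same constants for all
$a_0$, and the covering property is the choice of a finite net in a ball.
\end{itemize}

\subsection{Topology of families of diffeomorphisms}\label{sec:topology}
For $0\le d\le r$, a family $(a,q)\mapsto g_a(q)$ is of class $C^{d,r}$ if the
derivatives $\partial_a^i\partial_q^jg$ with $i\le d$ and $i+j\le r$ exist and
are continuous. The topology is that of uniform convergence of these
derivatives on compact sets. It suffices to prove Theorem~\ref{thmB} for
$r=d+2$ and Theorem~\ref{thmC} for $r=d+1$. We allow $d=0$, which will give
Theorem~\ref{thmA}.

Composition and inversion preserve this class and are continuous. We also use
two standard facts.

\smallskip\noindent\textbf{(F1)} \emph{Contractions with parameters.}
Let $T_a(b,\cdot)$ be a contraction, uniformly in $(a,b)$, of a closed convex
set with non-empty interior in a Banach space. Suppose that $T$ is $C^{d,r}$,
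with bounded and uniformly continuous derivatives. Then the fixed point is a
$C^{d,r}$ function of $(a,b)$, and this function depends continuously on $T$.
(Differentiate $q=T_a(b,q)$.) The regularity hypothesis holds for operators on
bounded sequences that are built termwise from finitely many $C^{d,r}$ maps on
compact convex sets.

\smallskip\noindent\textbf{(F2)} \emph{Stable manifolds.}
Let $f(\xi,\eta)=(L\xi,N^{-1}\eta)$ on a box centered at $0$, with
$\|L\|,\|N\|\le\frac12$. Let $g_a=f+(e'_a,e''_a)$ tend to $f$ in the $C^{d,r}$
sense, $r>d$. Then the local stable manifolds of the continued fixed points
are graphs $\eta=\psi_a(\xi)$, with $\psi\to0$ in the $C^{d,r}$ sense. Indeed,
as in~\cite{Irw70}, one applies (F1) to the equations of a bounded forward
orbit with given $\xi_0$:
\[
 \xi_{n+1}=L\xi_n+e'_a(\xi_n,\eta_n),\qquad
 \eta_n=N\big(\eta_{n+1}-e''_a(\xi_n,\eta_n)\big).
\]

\subsection{Structure of the paper}
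The rounding lemma is proved in~\S\ref{sec:blender}. In~\S\ref{sec:para} we
derive its parametric version and describe the horseshoe. Theorem~\ref{thmC}
is proved in~\S\ref{sec:cycles}, and Theorems~\ref{thmB} and~\ref{thmA}
in~\S\ref{sec:tangencies}.

\section{Blenders}\label{sec:blender}

We begin with a version of the usual covering argument for blenders;
compare~\cite{BD96,NP12,BKR14}. The maps in this section will represent the
\emph{inverse} dynamics.

Let $X,Y,Z$ be finite-dimensional normed spaces. Products carry the maximum
norm, and $\mathbb B_X$ is the closed unit ball of $X$. We write points as
$q=(\sigma,y,\zeta)=(\sigma,u)$ and indicate the components of a map by
superscripts. Let $A,B,C$ be linear maps of $X,Y,Z$ with
\begin{equation}\label{eq:ABC}
 \|A^{-1}\|\le\tfrac1{10},\qquad \|B\|\le\tfrac12,\qquad
 \|C^{-1}\|\le\tfrac12,\qquad \|C\|\le4 .
\end{equation}
A \emph{net} in a normed space will mean a finite subset $V$ of the closed
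ball of radius $4$ such that every point of this ball is within $\frac12$ of
$V$. Take a net $V$ in $Z$. For $v\in V$, take $\bar\sigma_v\in X$ and
$\bar y_v\in Y$ of norm at most $\frac14$, and set
\begin{gather}
 F_v(\sigma,y,\zeta)=\big(A(\sigma-\bar\sigma_v),\ By+\bar y_v,\ C\zeta-v\big),
 \label{eq:model}\\
 D_v=\{\,|A(\sigma-\bar\sigma_v)|\le2,\ |y|\le1,\ |\zeta|\le5\,\}.
 \label{eq:domain}
\end{gather}
Note that $|\sigma|\le\frac12$ on $D_v$. Call a map \emph{small} if its
supremum norm and its Lipschitz constant are at most $\frac1{10}$. A
\emph{flat disc} is the graph of a $\frac1{10}$-Lipschitz map
$h\colon\mathbb B_X\to\mathbb B_{Y\times Z}$.

\begin{lem}\label{lem:round}
Let $G_v=F_v+e_v$, where each $e_v$ is small on $D_v$. For every flat disc
there are $v_n\in V$ and $q_n\in D_{v_n}$, $n\ge0$, such that $q_0$ lies in the
disc and $q_{n+1}=G_{v_n}(q_n)$.
\end{lem}

\begin{proof}
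Let the disc be the graph of $h$. Round $Ch^Z(0)$ to the net: choose $v$ with
$|Ch^Z(0)-v|\le\frac12$. For $|\tau|\le2$ put
\[
 \sigma(\tau)=\bar\sigma_v+A^{-1}\tau,\qquad
 q(\tau)=\big(\sigma(\tau),h(\sigma(\tau))\big)\in D_v .
\]
Both $h\circ\sigma$ and $e_v\circ q$ are $\frac1{100}$-Lipschitz. The
$X$-component of $G_v(q(\tau))$ is $\tau+e^X_v(q(\tau))$. By the contraction
principle, it equals a given $\sigma'\in\mathbb B_X$ for exactly one $\tau$,
and $\sigma'\mapsto\tau$ is $2$-Lipschitz. Let $h_1(\sigma')$ be the
$(Y\times Z)$-component of $G_v(q(\tau))$. Then
\[
 \operatorname{Lip}h_1\le2\big(\tfrac4{100}+\tfrac1{100}\big)=\tfrac1{10},
 \qquad |h_1^Y|\le\tfrac12+\tfrac14+\tfrac1{10},
 \qquad |h_1^Z|\le\tfrac12+\tfrac4{10}+\tfrac1{10}.
\]
So the image under $G_v$ of the part of the disc in $D_v$ contains a flat
disc. Repeating this step defines $v_0,v_1,\dots$. The points of the original
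disc to which $G_{v_0},\dots,G_{v_n}$ can be applied in turn form a decreasing
sequence of non-empty compact sets. Take $q_0$ in their intersection.
\end{proof}

\section{Parablenders}\label{sec:para}

We now apply Lemma~\ref{lem:round} to jets, and then introduce the family of
horseshoes used in all three theorems. The use of polynomial translations to
obtain a covering in the jet space is due to Berger~\cite{Ber16}; see
also~\cite{BCP16}.

\subsection{Rounding in the jet space}
For a normed space $E$, let $\cP(E)$ be the space of polynomial maps
$\I^k\to E$ of degree at most $d$, with the supremum norm on $\I^k$. Keep
$A,B,C,\bar\sigma_v,\bar y_v$ and $D_v$ as above, but let $V$ now be a net in
$\cP(Z)$, and set
\begin{equation}\label{eq:pmodel}
 F_{v,a}(\sigma,y,\zeta)=
 \big(A(\sigma-\bar\sigma_v),\ By+\bar y_v,\ C\zeta-v(a)\big).
\end{equation}

\begin{prop}\label{prop:para}
There is $\varepsilon>0$ with the following property. Let
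$G_{v,a}=F_{v,a}+e_{v,a}$ on $D_v$ and $h_a\colon\mathbb B_X\to Y\times Z$,
where the families $e_v$ and $h$ have $C^{d,d+1}$-norm at most $\varepsilon$.
Then for every $a_0\in\I^k$ there are $v_n\in V$ and $C^d$ maps
$q_n=(\sigma_n,u_n)\colon\I^k\to D_{v_n}$, $n\geq0$, such that
\[
 q_{n+1}(a)=G_{v_n,a}(q_n(a))\quad\text{for all }a,\qquad
 u_0(a)-h_a(\sigma_0(a))=o(|a-a_0|^d).
\]
\end{prop}

\begin{proof}
\emph{An orbit of jets.} Let $J$ send a $C^d$ function of $a$ to its Taylor
polynomial of degree $d$ at $a_0$. A family of maps $H=(H_a)$ acts on
polynomials $\hat q$ with values in its domain by
\[
 \widehat H(\hat q)=J\big(a\mapsto H_a(\hat q(a))\big).
\]
Since $J$ fixes polynomials of degree at most $d$, the map $\widehat F_v$ is
exactly~\eqref{eq:model} for the spaces $\cP(X),\cP(Y),\cP(Z)$. Here $A,B,C$
act pointwise and still satisfy~\eqref{eq:ABC}. The polynomials with values in
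$D_v$ form exactly the domain~\eqref{eq:domain} for these spaces.

By the chain rule, the coefficients of $\widehat e_v(\hat q)$ are sums of
terms, each of which is a derivative of $e_v$ of order at most $d$ at
$(a_0,\hat q(a_0))$ times a monomial in the derivatives of $\hat q$ at $a_0$.
These derivatives of $e_v$ have size $O(\varepsilon)$ and are
$O(\varepsilon)$-Lipschitz in $q$, and $\hat q$ ranges over a bounded set. The
same applies to $\widehat h$. We can therefore fix $\varepsilon$,
independently of $a_0$, so that $\widehat e_v$, $\widehat h$, $e_{v,a}$ and
$h_a$ are all small.

Lemma~\ref{lem:round} gives $v_n$ and polynomials
$\hat q_n=(\hat\sigma_n,\hat u_n)$ with values in $D_{v_n}$ such that
$\hat q_{n+1}=\widehat G_{v_n}(\hat q_n)$ and
$\hat u_0=\widehat h(\hat\sigma_0)$. By Taylor's formula,
\begin{equation}\label{eq:pseudo}
 \sup_n\big|\hat q_{n+1}(a)-G_{v_n,a}(\hat q_n(a))\big|
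 +\big|\hat u_0(a)-h_a(\hat\sigma_0(a))\big|=o(|a-a_0|^d).
\end{equation}
The estimate is uniform in $n$ because $V$ is finite and the $\hat q_n$ lie in
a compact set of polynomials, so the $d$-th derivatives involved are
equicontinuous.

\emph{Shadowing.} Give $\mathcal K=\prod_{n\ge0}D_{v_n}$ the supremum metric.
Let $\hat y_0$ be the $Y$-component of $\hat q_0$. Define $T_a$ on $\mathcal K$
by $T_a(\sigma_n,y_n,\zeta_n)_n=(\sigma'_n,y'_n,\zeta'_n)_n$, where
$y'_0=\hat y_0(a)$ and
\begin{align*}
 \sigma'_n&=\bar\sigma_{v_n}+A^{-1}\big(\sigma_{n+1}-e^X_{v_n,a}(q_n)\big),\\
 y'_{n+1}&=By_n+\bar y_{v_n}+e^Y_{v_n,a}(q_n),\\
 \zeta'_n&=C^{-1}\big(\zeta_{n+1}+v_n(a)-e^Z_{v_n,a}(q_n)\big).
\end{align*}
By~\eqref{eq:ABC}, $T_a$ maps $\mathcal K$ into itself and is
$\frac35$-Lipschitz. Its fixed point $\mathbf q(a)=(q_n(a))_n$ satisfies
$q_{n+1}=G_{v_n,a}(q_n)$ and is $C^d$ in $a$ by (F1). For
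$\hat{\mathbf q}(a)=(\hat q_n(a))_n$, the estimate~\eqref{eq:pseudo} gives
\[
 |\mathbf q(a)-\hat{\mathbf q}(a)|
 \le\tfrac52\,|T_a\hat{\mathbf q}(a)-\hat{\mathbf q}(a)|=o(|a-a_0|^d).
\]
Since $h_a$ is uniformly Lipschitz, the conclusion follows
from~\eqref{eq:pseudo}.
\end{proof}

\subsection{A family of horseshoes}\label{sec:horseshoe}
Let $m=s+1+\ell+c$ with $s\ge1$ and $\ell\ge0$. Write the points of $\R^m$ as
\[
 (x,y,z)\in\R^s\times\R^{1+\ell}\times\R^c,\qquad y=(t,w)\in\R\times\R^\ell .
\]
Vectors carry the maximum norm and matrices the operator norm. Let
$Z=\R^c\times\Mat(c\times\ell)$, and fix a net $V$ in $\cP(Z)$ containing $0$.
We write $v=(\alpha_v,\beta_v)$. When $\ell=0$, the variables $w$ and
$\beta_v$ are absent.

Choose $\nu>0$ and numbers $\theta_v$ so that the intervals
$[\theta_v-3\nu,\theta_v+3\nu]$ are pairwise disjoint and lie in
$[\frac18,\frac14]$. In particular $\nu\le\frac1{48}$. Put
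$\bar x_v=(\theta_v,0,\dots,0)\in\R^s$ and
\begin{gather}
 R_v=\{\,|x-\bar x_v|\le2\nu,\ |y|\le1,\ |z|\le10\,\},\notag\\
 \Phi_{v,a}(x,t,w,z)=\Big(\frac{x-\bar x_v}{\nu},\ \theta_v+\nu t,\ \frac w2,\
 2z-\alpha_v(a)-\beta_v(a)\frac w2\Big).\label{eq:Phi}
\end{gather}
The action on $y$ is $By+\bar y_v$, with $B(t,w)=(\nu t,w/2)$ and
$\bar y_v=(\theta_v,0)$. Each of our examples has one further branch $\Phi_*$.

\begin{lem}\label{lem:global}
Let $R_*\subset\{|x|\le2\nu\}$ be a compact box, and let $\Phi_*$ be a smooth
orientation-preserving diffeomorphism of $\R^m$ with
$\Phi_*(R_*)\subset\{|t|\le\frac1{10}\}$. There is a smooth family $(f_a)$ of
diffeomorphisms of $\R^m$, equal to the identity outside a compact set, with
$f_a^{-1}=\Phi_{v,a}$ on each $R_v$ and $f_a^{-1}=\Phi_*$ on $R_*$.
\end{lem}

\begin{proof}
We use a standard consequence of the disc and isotopy extension theorems
\cite[Chapter~8]{Hir76}. If finitely many orientation-preserving
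diffeomorphisms of $\R^m$, $m\geq2$, send pairwise disjoint compact boxes to
pairwise disjoint sets, then one compactly supported diffeomorphism agrees
with each of them on its box.

Let $R_v^+$ be $R_v$ enlarged to $|z|\le13$, and let $\Phi^\circ_v$ be
\eqref{eq:Phi} with $\alpha_v,\beta_v$ deleted. The boxes $R_v^+,R_*$ are
separated by their $x$-coordinates, and their images by their $t$-coordinates.
So some compactly supported $\Psi$ equals $\Phi_v^\circ$ on each $R_v^+$ and
$\Phi_*$ on $R_*$. Using bump functions, take a compactly supported vector
field, smooth in $a$, that vanishes on $R_*$ and equals
$-(\frac12\alpha_v(a)+\frac14\beta_v(a)w)\cdot\partial_z$ on $R_v^+$. Its norm
on $R_v^+$ is at most $3$, so trajectories from $R_v$ stay in $R_v^+$ up to
time one. If $\Theta_a$ is its time-one map, take
$f_a=(\Psi\circ\Theta_a)^{-1}$.
\end{proof}

Through a chart, we regard $f$ as a family of diffeomorphisms of $\mathcal M$.

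Given $(v_n)\in V^{\mathbb Z}$, exactly one point $p$ satisfies
$f_a^{-n}(p)\in R_{v_n}$ for all $n\in\mathbb Z$. Indeed, its orbit has $w=0$,
and $x,t,z$ are given by geometric series, with $|x|,|t|<\frac12$ and
$|z|\le4$. These orbits stay in the interior of $R=\bigcup_vR_v$. The
derivative of~\eqref{eq:Phi} is triangular, with diagonal entries
$\nu^{-1},\nu,\frac12,2$. Hence the maximal invariant set of $f_a$ in $R$ is a
hyperbolic set conjugate to a full shift, with stable dimension $s+c$. The
branch $v=0$ does not depend on $a$. It has a fixed point $O$, whose stable
manifold contains the disc
\[
 W=\{\,|x|\le1,\ y=y_O,\ |z|\le1\,\},\qquad y_O=\big(\theta_0/(1-\nu),0\big).
\]

Let $g$ be close to $f$. By the persistence of locally maximal hyperbolic sets
\cite[Chapter~18]{KH95}, the maximal invariant set $\Lambda_a$ of $g_a$ in $R$
is the continuation of this horseshoe, and the point with a given itinerary
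is the continuation of the point with that itinerary. If $P_a\in\Lambda_a$ has
itinerary $(v_n)$, put
\[
 W^u_{loc}(P_a)=\{\,p:\ g_a^{-n}(p)\in R_{v_n}\text{ for all }n\ge0\,\}.
\]
Write a vector as $(\xi,\eta)$, where $\xi$ is its $(x,z)$-part and $\eta$ its
$y$-part, and let $\mathcal C=\{|\xi|\le6|\eta|\}$.

\begin{lem}\label{lem:cone}
For $g$ close to $f$, we have $W^u_{loc}(P_a)\subset W^u(P_a)$. A vector at a
point of $W^u_{loc}(P_a)$ is tangent to $W^u(P_a)$ if and only if it and all
its backward iterates lie in $\mathcal C$.
\end{lem}

\begin{proof}
We may assume that $g_a^{-1}-\Phi_{v,a}$ is $\frac1{20}$-Lipschitz on $R_v$.
Let $(\xi,\eta)$ be a tangent vector at a point of $R_v$, or the difference of
two points of $R_v$. Its image $(\xi',\eta')$ under $g_a^{-1}$ satisfies
\[
 |\xi'|\ge2|\xi|-2|\eta|-\tfrac1{20}|(\xi,\eta)|,\qquad
 |\eta'|\le\tfrac12|\eta|+\tfrac1{20}|(\xi,\eta)| .
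\]
If $(\xi,\eta)\notin\mathcal C$, then $(\xi',\eta')\notin\mathcal C$ and
$|\xi'|\ge\frac32|\xi|$. If $(\xi,\eta)\in\mathcal C$, then
$|\eta'|\le\frac45|\eta|$. So the backward iterates either leave $\mathcal C$
and grow without bound, or stay in $\mathcal C$ and decay exponentially. Both
claims follow.
\end{proof}

\section{Robust degenerate unfoldings of heterodimensional cycles}
\label{sec:cycles}

We prove Theorem~\ref{thmC}. Take $\ell=0$ and $s=m-c-1$, and apply
Lemma~\ref{lem:global} to
\[
 \Phi_*(x,t,z)=(x/\nu,\ \nu t,\ z/2),\qquad
 R_*=\{\,|x|\le2\nu,\ |t|\le1,\ |z|\le1\,\}.
\]
The origin is a saddle $Q$ of $f_a$ with stable dimension $s$, so its co-index
with the horseshoe is $c$. Its unstable manifold contains
$\{x=0,\ |t|\le1,\ |z|\le1\}$, which meets $W\subset W^s(O)$ transversally.
Thus $W^u(Q_a)\cap W^s(\Lambda_a)\ne\emptyset$ for all $g$ near $f$ and all
$a$.

By (F2), $W^s(Q_a)$ contains a graph $(t,z)=h_a(x)$ over $|x|\le1$, and
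$h\to0$ in the $C^{d,d+1}$ sense as $g\to f$. The maps~\eqref{eq:Phi} have the
form~\eqref{eq:pmodel}, with $(\sigma,y,\zeta)=(x,t,z)$, $A=\nu^{-1}$, $B=\nu$
and $C=2$. Also $D_v\subset R_v$. So Proposition~\ref{prop:para} applies to
$G_{v,a}=g_a^{-1}|_{D_v}$ and $h$, for all $g$ in a $C^{d,d+1}$-neighborhood of
$f$.

Given $a_0$, let $v_n$ and $q_n$ be as in that proposition. Let
$P_a\in\Lambda_a$ have a fixed itinerary extending $(v_n)_{n\ge0}$. Then
\[
 p_a=q_0(a)\in W^u_{loc}(P_a),\qquad
 p'_a=\big(\sigma_0(a),h_a(\sigma_0(a))\big)\in W^s(Q_a)
\]
are $C^d$ in $a$ and at distance $o(|a-a_0|^d)$. They coincide at $a_0$, which
closes the cycle. By Lemma~\ref{lem:cone} the unstable direction lies in
$\mathcal C$, whereas the graph of $h_{a_0}$ is almost tangent to the
$x$-space. Hence the intersection is quasi-transverse, of codimension
$m-1-s=c$. \qed

\section{Robust degenerate unfoldings of homoclinic tangencies}
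\label{sec:tangencies}

We now take $\ell=c-1$ and $s=m-2c$, so that $y$ and $z$ both range over
$\R^c$. We fold the stable manifold of $O$, as in~\cite{BD12,BR19}, and apply
Proposition~\ref{prop:para} to the action on tangent planes.

\subsection{The folding manifold}\label{sec:fold}
Define $\varphi\colon\R^c\to\R^c$ by
\[
 \varphi(t,w)=(t^2/2,\ tw).
\]
The point of this choice is that $\partial_t\varphi(y)=y$. Apply
Lemma~\ref{lem:global} to
\[
 \Phi_*(x,y,z)=\big(x/\nu,\ z,\ \varphi(z)-(y-y_O)\big),\qquad
 R_*=\{\,|x|\le2\nu,\ |y-y_O|\le\tfrac1{10},\ |z|\le\tfrac1{10}\,\}.
\]
The Jacobian of $\Phi_*$ is $\nu^{-s}>0$, and
\[
 f_a^{-1}(W\cap R_*)=\{\,z=\varphi(y),\ |x|\le2,\ |y|\le\tfrac1{10}\,\}.
\]
By (F2), for $g$ near $f$ the set $g_a^{-1}(W^s_{loc}(O_a)\cap R_*)$ contains a
graph
\[
 S_a=\{\,z=\varphi_a(x,y),\ |x|\le1,\ |y|\le\tfrac1{20}\,\}\subset W^s(O_a),
\]
and $(\varphi_a)\to\varphi$ in the $C^{d,d+2}$ sense as $g\to f$.

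\subsection{The induced map on tangent planes}\label{sec:planes}
Consider $c$-planes at $(x,y,z)$ of the form
\[
 dx=M\,dy,\qquad dz=b\,dt+K\,dw,
\]
where $M\in\Mat(s\times c)$, $b\in\R^c$ and $K\in\Mat(c\times(c-1))$. The
derivative of~\eqref{eq:Phi} transforms these slopes by
\[
 M'=\nu^{-1}MB^{-1},\qquad b'=2b/\nu,\qquad K'=4K-\beta_v(a).
\]
Replace $z$ by the intercept $\tilde z=z-Kw$. It transforms by
\[
 \tilde z'=2z-\alpha_v(a)-\beta_v(a)\frac w2-\big(4K-\beta_v(a)\big)\frac w2
 =2\tilde z-\alpha_v(a).
\]
For $0<\delta\le\frac1{40}$, use the following coordinates on pointed planes:
\[
 \sigma=(x,M,b/\delta),\qquad y,\qquad \zeta=(\tilde z,K)\in Z .
\]
In these coordinates, the map induced by $\Phi_{v,a}$ is exactly the map
$F_{v,a}$ of~\eqref{eq:pmodel}, with $\bar\sigma_v=(\bar x_v,0,0)$ and
\[
 A(x,M,b/\delta)=\nu^{-1}\big(x,\ MB^{-1},\ 2b/\delta\big),\qquad
 C(\tilde z,K)=(2\tilde z,4K).
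\]
The bounds~\eqref{eq:ABC} hold. Neither $F_{v,a}$ nor $D_v$ depends on
$\delta$, so neither does the constant $\varepsilon$ of
Proposition~\ref{prop:para}. On $D_v$ we have $|z|\le|\tilde z|+|K|\le10$,
$|M|\le1$ and $|b|+|K|\le6$. Thus a point of $D_v$ represents a point of $R_v$
together with a plane contained in $\mathcal C$.

Let $G_{v,a}$ be the map induced by $g_a^{-1}$ on $D_v$. The new slopes are
rational functions of the old slopes and of $Dg_a^{-1}$. The only matrix to be
inverted equals $B$ when $g=f$. Hence, for fixed $\delta$, the map $G_v$ is
defined for $g$ near $f$, and $G_v\to F_v$ in the $C^{d,d+1}$ sense as $g\to f$
in the $C^{d,d+2}$ sense.

\subsection{Proof of Theorem~\ref{thmB}}\label{sec:proofB}
A pointed plane is tangent to $S_a$ if and only if
\begin{equation}\label{eq:tangent}
 z=\varphi_a(x,y),\qquad
 (b,K)=\partial_y\varphi_a(x,y)+\partial_x\varphi_a(x,y)\,M .
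\end{equation}
For $g=f$, the first column of the second equation reads $b=y$. Writing $b_1$
for the first entry of $b$, the solutions are then
\[
 y=b,\qquad \tilde z=(b_1^2/2,\ 0),\qquad
 K=b_1\begin{pmatrix}0\\ \mathrm{Id}\end{pmatrix}.
\]
This is a graph $(y,\zeta)=h^\circ(\sigma)$ over $\mathbb B_X$. Since $b$ is
$\delta$ times a component of $\sigma$, the $C^{d,d+1}$-norm of $h^\circ$ is
$O(\delta)$. Fix $\delta$ so that this norm is less than $\varepsilon$.

For $g$ near $f$, the same column reads $y=b+\rho_a(x,y,M)$, where $\rho\to0$
in the $C^{d,d+1}$ sense as $g\to f$. For $\sigma\in\mathbb B_X$, the
right-hand side is a contraction of $\{|y|\le\frac1{20}\}$. It determines $y$,
and the rest of~\eqref{eq:tangent} then gives $z$ and $K$. By (F1), we obtain a
graph $(y,\zeta)=h_a(\sigma)$ over $\mathbb B_X$ that consists of planes
tangent to $S_a$, with $h\to h^\circ$ in the $C^{d,d+1}$ sense.

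Therefore Proposition~\ref{prop:para} applies to $G_v$ and $h$ for all $g$ in a
$C^{d,d+2}$-neighborhood $\mathscr U$ of $f$. Given $a_0$, take $v_n$ and $q_n$
from it, and let $P_a\in\Lambda_a$ have a fixed itinerary extending
$(v_n)_{n\ge0}$. Consider the pointed planes
\[
 (p_a,E_a)=q_0(a),\qquad (p'_a,E'_a)=\big(\sigma_0(a),h_a(\sigma_0(a))\big).
\]
They are $C^d$ in $a$, are at distance $o(|a-a_0|^d)$, and coincide at $a_0$.
By construction, $p'_a\in W^s(O_a)$ and $E'_a\subset T_{p'_a}W^s(O_a)$. Since
$q_n(a)\in D_{v_n}$ for all $n$, we have $p_a\in W^u_{loc}(P_a)$, and all the
backward iterates of $E_a$ lie in $\mathcal C$. By Lemma~\ref{lem:cone} and
equality of dimensions, $E_a=T_{p_a}W^u(P_a)$. At $p=p_{a_0}$ we thus have
\begin{equation}\label{eq:inclusion}
 T_pW^u(P_{a_0})\subset T_pW^s(O_{a_0}).
\end{equation}
As $\dim W^s(O_{a_0})=m-c$, this is a homoclinic tangency of $\Lambda_{a_0}$ of
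codimension exactly $c$, and it unfolds $C^d$-degenerately. \qed

\subsection{Proof of Theorem~\ref{thmA}}
Carry out the construction with $d=0$. The elements of $V$ are then constants,
so $f$ does not depend on $a$. Applied to constant families,
\S\ref{sec:proofB} shows that every $g$ that is $C^2$-close to $f$ has a
homoclinic tangency of codimension $c$, at a point $p$
satisfying~\eqref{eq:inclusion}.

The point $p$ and its backward iterates lie in $R$. The point $g(p)$ lies in
$R_*$ and in the local stable manifold of the continuation of $O$, so its
further iterates lie in $R_0$. Thus $p$ and the horseshoe belong to the maximal
invariant set $\Delta$ of $g$ in $R\cup R_*$.

On $R\cup R_*$, the derivative $Df^{-1}$ is block diagonal. It multiplies $dx$
by $\nu^{-1}\ge48$ and has norm at most $4$ on $(dy,dz)$. For $g$ near $f$, the
cone $\{|(dy,dz)|\le|dx|\}$ is therefore strictly invariant and uniformly
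expanded under $Dg^{-1}$. An invariant cone field yields a dominated splitting
\cite[Appendix~B]{BDV05}. So $T_\Delta\mathcal M=E^s\oplus E^c$, with $E^s$
uniformly contracted and of dimension $s$.

Write $T^u\subset T^s$ for the two spaces in~\eqref{eq:inclusion}. They consist
of the vectors at $p$ whose backward, respectively forward, iterates tend to
zero. A uniformly expanded bundle over the orbit of $p$ has its fiber at $p$ in
$T^u$, hence in $T^s$, so it is zero. If $E\subset E^c$ is invariant and
uniformly contracted, then $E^s_p\oplus E_p$ lies in $T^s$ and meets $T^u$ only
at $0$. Its dimension is at most $\dim T^s-\dim T^u=s$, so $E=0$. Hence the
tangency lies in a weak partially hyperbolic set. \qed

\end{document}
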